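# Seed banks under a strong drift: short proofs from almost conserved quantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We return to the Wright–Fisher model of Etheridge and de Oliveira Madeira, in which a mutant with dormant seeds competes with a wild type that has none. We derive its diffusion limits in constant, slowly changing and fast-changing environments, with explicit coefficients for every germination law. These correct the drift stated in the original paper. We also show that, in a population that does not shrink, a single mutant among $N$ plants fixes with probability at most $1/N$.

The main mathematical theorem of that paper identifies the curvature of a stable manifold as the solution of a semistable Lyapunov equation. We prove it in half a page, using only that the manifold is invariant and tangent to the stable subspace. One idea serves throughout: take a quantity whose rate of change is quadratic, and add a quadratic form that cancels this rate.

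## 1 Introduction

In this paper we simplify the analysis of seed banks given by Etheridge and de Oliveira Madeira [3]. They single out as their main mathematical contribution a formula for the quadratic approximation of the stable manifold of an ordinary differential equation (ODE) at a non-isolated equilibrium [3, Theorems 3.2 and 3.3]. We prove this formula in full, under weaker hypotheses, as **Theorem 3.1**. Section 3 can be read on its own.

In [3] the formula is combined with results of Katzenberger [6] and of Parsons and Rogers [11] to obtain diffusion limits. We obtain these limits without either tool, and use no result of [3].

The limits cannot be proved exactly as printed. Their drift is computed from an ODE, whereas the model has discrete generations, and Proposition 2.2 shows that this changes the answer. We prove the corrected statements. The ODE formula and the fixation bound [3, Theorem 2.5] hold as stated. We do not revisit the branching approximation of [3].

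### 1.1 Biological motivation

A plant with a seed bank spreads the germination of its seeds over several years, without producing more of them. The question is whether this delay helps a mutation to spread. We consider the three settings of [3].

1. **Constant environment.** A new mutant does worse than a neutral one, at every population size $N\ge2$.
2. **Slowly changing environment.** Decline of the population favours the mutant, and growth acts against it.
3. **Fast-changing environment.** Variation in the yearly seed output adds a drift, which favours the mutant when dormancy lasts one generation.

### 1.2 Related work

The model descends from that of Kaj, Krone and Lascoux [5]. Koopmann et al. [7] used autoregressive recursions to study a related seed bank model.

The proof of the curvature formula in [3] follows the projection method of [8]. It writes the manifold as a graph, matches Taylor coefficients, and proves uniqueness by a spectral analysis of operators on matrices. Lyapunov equations and their integral solutions already appear in this context in [11]. The shortest derivation we know differentiates the invariance of the limit map of the flow twice, as Li, Wang and Arora [9] do for gradient flows. That derivation needs the limit map to be $C^2$, for which they invoke Falconer [4]. Our proof does not use the limit map, and it establishes the second-order expansion instead of assuming that one exists.

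The integral solution of a Lyapunov equation and quadratic Lyapunov functions are classical. Our probabilistic argument is an instance of the perturbed test function method [10], and Lemma 4.1 is Doeblin's contraction argument. Exponential submartingales were used to bound fixation probabilities in [1]. What we add is the function $Y$ of Section 4, whose conditional mean can be computed exactly. It was suggested by the scale function $1-(1-p)e^{-Bp}$ that appears in [3].

**Structure of the paper:** Section 2 describes the model and states the results about it. Section 3 states and proves the curvature theorem. Section 4 proves the results of Section 2, using two short lemmas whose proofs are in Section 5.

**Notation:** A star denotes transposition, $\mathbf 1=(1,\dots,1)$, and $\mathbf e_i$ are coordinate vectors. In Section 4, constants in $O(\cdot)$ do not depend on $N$, the generation or the state.

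## 2 Model description and main results

Fix $K\ge1$ and a probability vector $(b_0,\dots,b_K)$ with $b_0>0$. A fraction $b_i$ of a mutant's seeds stays dormant for $i$ generations. Set
$$\beta_j=\sum_{i=j}^K b_i\quad(1\le j\le K),\qquad B=\sum_{i=1}^K ib_i=\sum_{j=1}^K\beta_j .$$

Let $N$ be a scaling parameter. Generation $n$ has $N_n$ plants, of which a fraction $p_n$ are mutants, and each plant has relative seed output $\theta_n$. The total and mutant outputs are $m_n=\theta_nN_n/N$ and $w_n=m_np_n$. Given the past and $N_{n+1}$,
$$N_{n+1}p_{n+1}\sim\mathrm{Bin}(N_{n+1},\pi_n),\qquad \pi_n=\frac{\sum_{i=0}^K b_iw_{n-i}}{m_n-w_n+\sum_{i=0}^K b_iw_{n-i}}. \tag{2.1}$$
The scaled process is $\boldsymbol x^N(t)=(N_{n-i}p_{n-i}/N)_{i=0}^K$, where $n=\lfloor Nt\rfloor$.

The limits involve the following functions of $p\in[0,1]$. With $\beta(\lambda)=\sum_j\beta_j\lambda^j$, define $c_k=c_k(p)$ by
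$$\sum_{k\ge0}c_k\lambda^{k+1}=\frac{\beta(\lambda)}{1+(1-p)\beta(\lambda)},$$
and put
$$V=\sum_{k\ge0}c_k^2,\qquad V_1=\sum_{k\ge0}c_kc_{k+1},\qquad \kappa=1+B(1-p),\qquad h=(1-p)e^{-Bp},$$
$$\varphi=\frac{B(1+\kappa)}{\kappa^3}-\frac{(1-p)V}{\kappa}. \tag{2.2}$$
We shall see that $V$ and $V_1$ are finite and Lipschitz in $p$.

### 2.1 Wright–Fisher model in a constant environment

Here $N_n=N$ and $\theta_n=1$.

**Theorem 2.1.** *If $\boldsymbol x^N(0)$ converges in law to $p(0)\mathbf 1$, then $\boldsymbol x^N$ converges in law in Skorokhod space to $p(\cdot)\mathbf 1$, where*
$$dp=\tfrac12\varphi(p)\,p(1-p)\,dt+\frac{\sqrt{p(1-p)}}{\kappa(p)}\,dW_0 . \tag{2.3}$$

To compare this with [3], let $\mathbf F$ be the mean increment over one generation:
$$F_0(\boldsymbol x)=\frac{(1-x_0)D}{1+D},\qquad D=\sum_{i=1}^Kb_i(x_i-x_0),\qquad F_i(\boldsymbol x)=x_{i-1}-x_i\quad(i\ge1).$$
Theorem 2.3 of [3] states (2.3) with $\partial^2\Phi_0/\partial x_0^2$ in place of $\varphi$, where $\boldsymbol\Phi$ is the limit map of the ODE $\dot{\boldsymbol x}=\mathbf F(\boldsymbol x)$. The map that gives the right answer is $\widehat{\boldsymbol\Phi}=\lim_n(\mathrm{id}+\mathbf F)^{\circ n}$.

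**Proposition 2.2.** *For $p\in(0,1)$ and $a\to0$,*
$$\widehat\Phi_0(p\mathbf 1+a\mathbf e_0)=p+a/\kappa+\tfrac12\varphi a^2+O(a^3).$$
*If $K=1$, then $V=B^2/(1-B^2(1-p)^2)$, while $\Phi_0$ has the same expansion with $V$ replaced by $B^2/\kappa$ in (2.2).*

For $K=1$ and $B>0$ the two drifts therefore differ throughout $(0,1)$. For example, at $b_0=b_1=p=\frac12$ we have $\varphi=176/375$, whereas the ODE, like the formula in [3], gives $186/375$.

**Remark.** The identity $\langle\nabla\Phi_0,\mathbf F\rangle=0$ leaves a second-order term $\frac12\langle\mathbf F,\operatorname{Hess}(\Phi_0)\mathbf F\rangle$ in each generation. Since $\mathbf F$ is typically of order $N^{-1/2}$, these terms do not vanish over $N$ generations. The two limit theorems of [3] for varying environments contain the constant case, so they are affected too.

**Theorem 2.3.**

(i) *Let $\theta_n=1$ and let $N_0\le N_1\le\cdots$ be deterministic. A single mutant in generation $0$, with an empty seed bank, fixes with probability at most $1/N_0$. The inequality is strict if $b_0<1$ and $N_0\ge2$.*

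(ii) *The solution of (2.3) started from $p$ hits $1$ with probability at most $1-h(p)$. The same holds for the equation printed in [3].*

(iii) *For $y\in(0,1)$, let $\psi_B(y)=\frac1{2(B+1)^2}\log\frac{B+1}{B+e^{-2y}}$. Then $\Psi(B,y)=1-h(\psi_B(y))$ decreases strictly from $y$ to $0$ as $B$ goes from $0$ to $\infty$.*

Parts (ii) and (iii) are [3, Theorem 2.5]. Part (i) needs neither a scaling limit nor a branching phase.

### 2.2 Wright–Fisher model in a slowly changing environment

Now $\theta_n=1$ and $N_n=\lfloor N\xi_n\rfloor$. Here $(\xi_n)$ is a Markov chain in a compact interval of $(0,\infty)$, and its transitions do not depend on the plants. Uniformly in the state, its increment has mean $\alpha(\xi)/N+o(1/N)$, second moment $\eta^2(\xi)/N+o(1/N)$ and third absolute moment $O(N^{-3/2})$. The functions $\alpha$ and $\eta$ are continuous.

**Theorem 2.4.** *Suppose that $(\boldsymbol x^N(0),\xi_0)$ converges in law to $(\xi(0)p(0)\mathbf 1,\xi(0))$. Then $(\boldsymbol x^N(t),\xi_{\lfloor Nt\rfloor})_{t\ge0}$ is tight. Every limit has the form $(\xi p\mathbf 1,\xi)$, where $d\xi=\alpha\,dt+\eta\,dW_{\rm env}$ and*
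$$\begin{aligned}dp={}&\Big[\frac{\varphi\,p(1-p)}{2\xi}-\frac{Bp(1-p)\alpha}{\kappa\xi}+\frac{\eta^2}{\xi^2}\Big(\frac{Bp(1-p)}{\kappa}+\frac{\varphi p^2}{2}-\frac{Bp^2}{\kappa^2}\Big)\Big]dt\\&+\frac{\sqrt{p(1-p)}}{\kappa\sqrt\xi}\,dW_0-\frac{Bp(1-p)\eta}{\kappa\xi}\,dW_{\rm env},\end{aligned}\tag{2.4}$$
*with independent Brownian motions $W_0,W_{\rm env}$. In particular, the sequence converges whenever this system is unique in law.*

The proviso is needed because continuity of $\alpha$ and $\eta$ does not determine the law of $\xi$.

### 2.3 Wright–Fisher model in a fast-changing environment

Finally let $N_n=N$ and $\theta_n=1+\upsilon_n$. The $\upsilon_n$ are i.i.d., and each is independent of $p_n$ and of earlier generations. They are centred and uniformly $O(N^{-1/2})$, and $N\,\mathbb E\upsilon_n^2\to\omega$.

**Theorem 2.5.** *Theorem 2.1 holds in this model, with the additional drift*
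$$\frac{\omega\,p(1-p)}{\kappa}\big(\beta_1-p(V-V_1)\big). \tag{2.5}$$

For $K=1$ this equals $\omega b_0b_1\,p(1-p)/(1-B^2(1-p)^2)$, which is nonnegative.

## 3 Quadratic approximation of the stable manifold

In this section $\mathbf F$ is any $C^2$ vector field near a point $\boldsymbol x\in\mathbb R^{K+1}$ with $\mathbf F(\boldsymbol x)=0$. We assume that its Jacobian $J$ at $\boldsymbol x$ has $0$ as a simple eigenvalue, and that all other eigenvalues have negative real part. The hypotheses of [3] imply this at each point of their curve of equilibria.

Choose $u,v$ with $Ju=0$, $J^*v=0$ and $\langle u,v\rangle=1$, and set
$$P=I-uv^*,\qquad H=\sum_{i=0}^Kv_i\operatorname{Hess}_{\boldsymbol x}(F_i).$$
Thus $P$ projects along $u$ onto the stable subspace $E_s=v^\perp$.

As in [3], let $\mathfrak W_s$ be the local stable manifold, that is, the locally invariant $K$-dimensional manifold tangent to $E_s$ at $\boldsymbol x$. Its curvature is described by a symmetric matrix $\Theta$ such that
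$$\langle v,y-\boldsymbol x\rangle=\tfrac12\langle y-\boldsymbol x,\Theta(y-\boldsymbol x)\rangle+o(|y-\boldsymbol x|^2),\qquad y\in\mathfrak W_s,\ y\to\boldsymbol x. \tag{3.1}$$
This constrains $\Theta$ only on $E_s$, so one normalises it by $\Theta u=0$.

**Theorem 3.1.** *Exactly one symmetric matrix with $\Theta u=0$ satisfies (3.1). It is the unique symmetric solution of*
$$J^*\Theta+\Theta J=P^*HP,\qquad\Theta u=0,$$
*and it is given by*
$$\Theta=-\int_0^\infty e^{tJ^*}P^*HPe^{tJ}\,dt .$$
*In particular, $P^*HP\succeq0$ implies $\Theta\preceq0$, and $P^*HP\preceq0$ implies $\Theta\succeq0$. If $\mathbf F$ is $C^3$, the remainder in (3.1) is $O(|y-\boldsymbol x|^3)$.*

*Proof.* We may take $\boldsymbol x=0$.

*Step (i): The linear equation.* The matrix $Pe^{tJ}=e^{tJ}P$ decays exponentially. For symmetric $C$ we can therefore define
$$L(C)=-\int_0^\infty e^{tJ^*}P^*CPe^{tJ}\,dt .$$
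This matrix is symmetric and kills $u$. Integrating the derivative of the integrand gives $J^*L(C)+L(C)J=P^*CP$. If $X$ is the difference of two symmetric solutions that kill $u$, then $e^{tJ^*}Xe^{tJ}$ is constant in $t$. It tends to $0$ because $X=P^*XP$, so $X=0$. Put $\Theta=L(H)$.

*Step (ii): The expansion.* Tangency says that $Py=y+o(|y|)$ on $\mathfrak W_s$. Also $\mathbf F(y)=Jy+O(|y|^2)$. Hence, along solutions in $\mathfrak W_s$,
$$\frac d{dt}\langle y,L(C)y\rangle=\langle Py,CPy\rangle+O(|y|^3)=\langle y,Cy\rangle+o(|y|^2). \tag{3.2}$$

First take $C=-I$. The function $\ell(y)=\langle y,L(-I)y\rangle=\int_0^\infty|e^{tJ}Py|^2dt$ is comparable to $|y|^2$ on $\mathfrak W_s$ near $0$, and there $\dot\ell\le-\frac12|y|^2$. So a solution started in $\mathfrak W_s$ close to $0$ tends to $0$, and
$$\sup_t|y(t)|=O(|y(0)|),\qquad\int_0^\infty|y(t)|^2dt\le2\ell(y(0))=O(|y(0)|^2).$$

Now take $C=H$. Since $J^*v=0$, we have $\langle v,\mathbf F(y)\rangle=\frac12\langle y,Hy\rangle+o(|y|^2)$. By (3.2), the function $g(y)=\langle v,y\rangle-\frac12\langle y,\Theta y\rangle$ satisfies $\dot g=o(|y|^2)$. Therefore
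$$g(y(0))=-\int_0^\infty\dot g\,dt=o(|y(0)|^2),$$
which is (3.1). In particular $Py=y+O(|y|^2)$ on $\mathfrak W_s$. So if $\mathbf F$ is $C^3$, each $o(|y|^2)$ above improves to $O(|y|^3)$.

*Step (iii): Uniqueness in (3.1).* If two symmetric matrices satisfy (3.1), the quadratic form of their difference is $o(|y|^2)$ on $\mathfrak W_s$. It therefore vanishes on the tangent space $E_s$. If the difference also kills $u$, it is zero. ∎

## 4 Analysis of the diffusion phase

We drop the index $n$, use a prime for generation $n+1$, and write $\Delta U=U'-U$. The $\sigma$-algebra $\mathcal F$ records generations up to $n$, including their environments. Set
$$z=(w_{n+1-j}-w_{n-j})_{j=1}^K,\qquad D=\frac1m\sum_{i=1}^Kb_i(w_{n-i}-w_n),\qquad S=\sum_{j=1}^K\beta_jw_{n-j}.$$
The sampling noise is $\zeta=p'-\pi$, and we put $\varepsilon=w'-m\pi=m'\zeta+(m'-m)\pi$. From (2.1) and telescoping,
$$1-\pi=\frac{1-p}{1+D},\qquad S'-S=\langle\beta,z\rangle=-mD,\qquad 1+D\ge b_0. \tag{4.1}$$
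Note that $S'$ is $\mathcal F$-measurable, and that $S$ and $S'$ both equal $Bw+O(|z|)$.

By (4.1), $m\pi-w=-(1-\pi)\langle\beta,z\rangle$. Thus, exactly,
$$z'=A(1-\pi)z+\varepsilon\mathbf e_1,\qquad A(q)z:=(-q\langle\beta,z\rangle,z_1,\dots,z_{K-1}). \tag{4.2}$$

**Lemma 4.1.** *There are $C<\infty$ and $\rho\in(0,1)$ such that $\|A(q_{n-1})\cdots A(q_0)\|\le C\rho^n$ for all $n$ and all $q_i\in[0,1]$.*

Call a sequence $\iota_n=\iota_n^N$ *negligible* if $\sum_{n\le NT}\mathbb E|\iota_n|\to0$ for every $T$. We write $\simeq$ for equality up to a negligible term. The next lemma is the standard criterion for a diffusion approximation.

**Lemma 4.2.** *Let $U=U_n^N$ be adapted, with values in a fixed compact subset of $\mathbb R^k$, and let $\mu,\Sigma$ be continuous. Suppose that*
$$\mathbb E[\Delta U|\mathcal F]\simeq\mu(U)/N,\qquad\mathbb E[\Delta U\Delta U^*|\mathcal F]\simeq\Sigma(U)/N,\qquad|\Delta U|^3\simeq0 .$$
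*Then $(U^N_{\lfloor Nt\rfloor})_{t\ge0}$ is tight, and each limit is a continuous solution of the martingale problem with drift $\mu$ and covariance $\Sigma$.*

**Error terms.** Let $r=|z|+|\zeta|+|m'-m|+N^{-1/2}$. In each of the three environments, $\zeta$, $m'-m$ and hence $\varepsilon$ have $L^3$ norm $O(N^{-1/2})$. Iterating (4.2) and applying Lemma 4.1 gives
$$\|z_n\|_{L^3}=O\big(\rho^n\|z_0\|_{L^3}+N^{-1/2}\big).$$
Our initial conditions give $\|z_0\|_{L^3}\to0$. So $r^3$ is negligible, and so is $r/N\le r^3$. In particular, $\max_{n\le NT}|z_n|\to0$ in probability.

**The quadratic correction.** Write $A=A(1-p)$, and define
$$Q=Q(p)=\sum_{k\ge0}(A^k)^*\beta\beta^*A^k,\qquad\text{so that}\qquad A^*QA-Q=-\beta\beta^* .$$
By Lemma 4.1 the series converges. It is Lipschitz in $p$, because telescoping gives $A(q)^k-A(\tilde q)^k=O(k\rho^k|q-\tilde q|)$.

Let $g_k$ be the first coordinate of $A^k\mathbf e_1$, with $g_k=0$ for $k<0$. Then $\langle\beta,A^k\mathbf e_1\rangle=\sum_j\beta_jg_{k+1-j}$, and $g_{k+1}=-(1-p)\langle\beta,A^k\mathbf e_1\rangle$ for $k\geq0$. Taking generating functions shows that $\langle\beta,A^k\mathbf e_1\rangle=c_k$. Hence $V=\langle\mathbf e_1,Q\mathbf e_1\rangle$ and $V_1=\langle\mathbf e_1,QA\mathbf e_1\rangle$.

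Put $R=\langle z,Q(p)z\rangle$. Since $\pi$ and $p'$ both equal $p+O(r)$, equation (4.2) gives
$$\Delta R=-\langle\beta,z\rangle^2+2\varepsilon\langle\mathbf e_1,QAz\rangle+V\varepsilon^2+O(r^3). \tag{4.3}$$

### 4.1 Diffusion in a constant environment

*Proof of Theorem 2.1.* Here $m=1$ and $\varepsilon=\zeta$. Let $Y=(1-p)e^{-S}$. By (4.1),
$$Y'=Y\,\frac{e^D}{1+D}-\zeta e^{-S'}. \tag{4.4}$$
Thus $\Delta Y=\frac12YD^2-\zeta e^{-S'}+O(r^3)$.

Set $Z=Y(1+R/2)$. Since $\Delta Y=O(r)$ and $R'=O(r^2)$, we have $\Delta Z=\Delta Y+\frac12Y\Delta R+O(r^3)$. The term in $D^2$ cancels against the first term of (4.3), leaving
$$\Delta Z=\tfrac12YV\zeta^2-\zeta\big(e^{-S'}-Y\langle\mathbf e_1,QAz\rangle\big)+O(r^3). \tag{4.5}$$
Now $\mathbb E[\zeta|\mathcal F]=0$ and $\mathbb E[\zeta^2|\mathcal F]\simeq p(1-p)/N$. Moreover, $Y$ and $Z$ both equal $h(p)+O(|z|)$. Therefore
$$\mathbb E[\Delta Z|\mathcal F]\simeq\frac{hV\,p(1-p)}{2N},\qquad\mathbb E[(\Delta Z)^2|\mathcal F]\simeq\frac{e^{-2Bp}p(1-p)}N,\qquad|\Delta Z|^3\simeq0 .$$

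The function $h$ is a diffeomorphism of $[0,1]$, with
$$h_p=-\kappa e^{-Bp},\qquad h_{pp}=B(1+\kappa)e^{-Bp}. \tag{4.6}$$
So the coefficients above are Lipschitz functions of $h(p)$. We extend them to be constant on each side of $[0,1]$, and replace $h(p)$ by $Z$ at negligible cost. Lemma 4.2 now applies to $Z$. Since $\max_{n\le NT}|z_n|\to0$ in probability, $\boldsymbol x^N$ is tight and each of its limits has the form $p\mathbf 1$, where
$$d\,h(p)=\tfrac12hV\,p(1-p)\,dt-e^{-Bp}\sqrt{p(1-p)}\,dW_0 . \tag{4.7}$$
By Itô's formula and (4.6), this is (2.3). That equation has a Lipschitz drift and a $\frac12$-Hölder noise coefficient, so it is unique in law by the Yamada–Watanabe theorem [12]. ∎

*Proof of Proposition 2.2.* Iterating $\mathrm{id}+\mathbf F$ means running the recursion with $\zeta=0$, and then (4.5) holds with $r=|z|$. By Lemma 4.1 the iterates converge and $|z_n|=O(\rho^n|z_0|)$. Starting from $p\mathbf 1+a\mathbf e_0$ we have $z_0=a\mathbf e_1$, so summing (4.5) gives
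$$h(\widehat\Phi_0)=Z_0+O(a^3)=(1-p-a)e^{-Bp}\big(1+\tfrac12Va^2\big)+O(a^3). \tag{4.8}$$
Inverting $h$ by means of (4.6) proves the first claim. For $K=1$ we have $c_k=B(-B(1-p))^k$, which gives the stated value of $V$.

Now consider the ODE, for any $K$, and let $Y=(1-x_0)\exp(-\sum_j\beta_jx_j)$. Direct differentiation gives
$$\dot Y=Y\Big(D-\frac D{1+D}\Big)=Y\frac{D^2}{1+D}. \tag{4.9}$$
For $K=1$, put $z=x_0-x_1$, so that $D=-Bz$ and $\dot z=-\big(1+B\frac{1-x_0}{1+D}\big)z$. Then $|z|\le|a|e^{-t}$, whence $x_0=p+O(a)$ and $\dot z=-(\kappa+O(a))z$. It follows that
$$\int_0^\infty\frac{D^2}{1+D}\,dt=\frac{B^2a^2}{2\kappa}+O(a^3).$$
So $h(\Phi_0)$ satisfies (4.8) with $B^2/\kappa$ in place of $V$. ∎

*Proof of Theorem 2.3.* (i) Let $Y=(1-p)e^{-S/m}$. By (4.1), $m'\ge m$ and $e^D\ge1+D$,
$$\mathbb E[Y'|\mathcal F]=\frac{1-p}{1+D}\,e^{-S'/m'}\ge Y\frac{e^D}{1+D}\ge Y .$$
Since $Y_n\le1_{\{p_n<1\}}$, we get $\mathbb P(p_n=1)\le1-\mathbb EY_1\le1-Y_0=1/N_0$ for $n\ge1$. Once $p_n=1$ it stays there, so letting $n\to\infty$ gives the bound. If $b_0<1$ and $N_0\ge2$, then $D_0\ne0$ and $Y_0>0$, so $\mathbb EY_1>Y_0$.

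(ii) By (4.7), $h(p(t))$ is a submartingale. It takes values in $[0,1]$ and vanishes when $p(t)=1$, so optional stopping gives the bound.

For the equation in [3], (4.9) shows that $h(\Phi_0(p\mathbf 1+a\mathbf e_0))\ge(1-p-a)e^{-Bp}$, with equality at $a=0$. Comparing first and second derivatives in $a$ gives, on the diagonal,
$$\frac{\partial\Phi_0}{\partial x_0}=\frac1\kappa,\qquad h_p\frac{\partial^2\Phi_0}{\partial x_0^2}+\frac{h_{pp}}{\kappa^2}\ge0 .$$
By Itô's formula, $h(p(t))$ is again a submartingale.

(iii) With $\psi=\psi_B(y)$, we have $-\log(1-\Psi)=(1+B)\psi+\sum_{k\ge2}\psi^k/k$. Moreover,
$$(1+B)\psi=\frac1{2(B+1)}\log\Big(1+\frac{1-e^{-2y}}{B+e^{-2y}}\Big).$$
So both $(1+B)\psi$ and $\psi$ decrease strictly from $y$ to $0$. ∎

### 4.2 Diffusion in a slowly changing environment

*Proof of Theorem 2.4.* Let $\delta=\xi'-\xi$. Since $m=\xi+O(1/N)$, we have $\delta=O(r)$ and $\varepsilon=\xi\zeta+p\delta+O(r^2)$. The noise $\zeta$ is centred given $\mathcal F$ and $\xi'$. Hence
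$$\mathbb E[\varepsilon|\mathcal F]=O(1/N),\qquad\mathbb E[\zeta^2|\mathcal F]\simeq\frac{p(1-p)}{N\xi},\qquad\mathbb E[\varepsilon^2|\mathcal F]\simeq\frac{\xi p(1-p)+p^2\eta^2}N .$$

Take $Y=(1-p)e^{-S/\xi}$ and $Z=Y(1+R/(2\xi^2))$. The variable $s=S'/\xi$ is $\mathcal F$-measurable. It equals $Bp+O(r)$ and, by (4.1), also $S/\xi-D+O(r^3)$. Expanding $Y'=(1-\pi-\zeta)e^{-s}e^{s\delta/\xi'}$ gives
$$\Delta Y=\tfrac12YD^2-\zeta e^{-s}\Big(1+\frac{s\delta}\xi\Big)+Y\Big(\frac{s\delta}\xi+\Big(\frac{s^2}2-s\Big)\frac{\delta^2}{\xi^2}\Big)+O(r^3).$$
As before, $\Delta Z=\Delta Y+Y\Delta R/(2\xi^2)+O(r^3)$, and (4.3) cancels the term in $D^2$. We obtain
$$\mathbb E[\Delta Z|\mathcal F]\simeq\frac hN\Big[\frac{Bp\alpha}\xi+\Big(\frac{B^2p^2}2-Bp\Big)\frac{\eta^2}{\xi^2}+\frac V2\Big(\frac{p(1-p)}\xi+\frac{p^2\eta^2}{\xi^2}\Big)\Big],$$
$$\Delta Z=-e^{-Bp}\zeta+\frac{Bph}\xi\,\delta+O(r^2).$$
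The second line gives the covariances, since $\mathbb E[\zeta\delta|\mathcal F]=0$. Apply Lemma 4.2 to $(Z,\xi)$ as in Section 4.1. Itô's formula, with (4.6) and $B(1-p)=\kappa-1$, turns the limiting equation for $h(p)$ into (2.4). ∎

### 4.3 Diffusion in a fast-changing environment

*Proof of Theorem 2.5.* Now $\upsilon,\upsilon'=O(r)$ and $\varepsilon=\zeta+p(\upsilon'-\upsilon)+O(r^2)$. Hence
$$\mathbb E[\varepsilon|\mathcal F]=-\pi\upsilon,\qquad\mathbb E[\varepsilon^2|\mathcal F]\simeq\frac{p(1-p)+\omega p^2}N+p^2\upsilon^2,\qquad\mathbb E[\upsilon'z'|\mathcal F]\simeq\frac{\omega p}N\mathbf e_1 .$$
For $Y=(1-p)e^{-S}$, identity (4.4) holds with $e^{(1+\upsilon)D}$ in place of $e^D$. Thus
$$\Delta Y=\tfrac12Y\big(\langle\beta,z\rangle^2-2\upsilon\langle\beta,z\rangle\big)-\zeta e^{-S'}+O(r^3).$$
To cancel the bracket, replace $R$ by
$$\widetilde R=R-2\upsilon\langle\beta+pA^*Q\mathbf e_1,z\rangle+p^2V\upsilon^2 .$$
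By (4.3) and the three moments above,
$$\mathbb E[\Delta\widetilde R|\mathcal F]\simeq-\langle\beta,z\rangle^2+2\upsilon\langle\beta,z\rangle+\frac{Vp(1-p)+2\omega p\big(p(V-V_1)-\beta_1\big)}N .$$
So $Z=Y(1+\widetilde R/2)$ has the same moments as in Section 4.1, except for an extra mean $h\,\omega p\big(p(V-V_1)-\beta_1\big)/N$. The rest of that proof applies unchanged. Dividing the extra drift by $h_p$ gives (2.5). ∎

## 5 Proofs of auxiliary results

*Proof of Lemma 4.1.* View $z\in\mathbb R^K$ as the increments of numbers $w_{-K},\dots,w_0$. Let $[w^-,w^+]$ be the smallest interval containing them. Its length is a norm of $z$. Applying $A(q_n)$ drops the oldest number and appends
$$w_{n+1}=w_n+q_n\sum_{i=1}^Kb_i(w_{n-i}-w_n).$$
This is a convex combination with weight at least $b_0$ on $w_n$. So every $w_k$ lies in $[w^-,w^+]$, and by induction
$$w_k-w^-\ge b_0^k(w_0-w^-),\qquad w^+-w_k\ge b_0^k(w^+-w_0).$$
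Thus $w_0,\dots,w_K$ lie in an interval of length $(1-b_0^K)(w^+-w^-)$. In this norm each factor has norm at most $1$, and each product of $K$ factors has norm at most $1-b_0^K$. ∎

*Proof of Lemma 4.2.* Let $\mathcal L$ be the generator with coefficients $\mu,\Sigma$, and let $f$ be smooth. By Taylor's formula, $f(U_n)-N^{-1}\sum_{k<n}\mathcal Lf(U_k)$ is a martingale plus the partial sum of a negligible sequence. On bounded time intervals that sum tends to $0$ uniformly, in $L^1$. Since $\mathcal Lf(U)$ is bounded, tightness follows from the martingale criterion in [2, Theorems 3.9.1 and 3.9.4]. The third-moment condition makes the largest jump vanish, so limits are continuous, and the martingale property passes to them. ∎
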